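# A short proof of the invariance principle for Poisson–Dirichlet graphons and permutons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stufler proved that random supergraphs and superpermutations in the dilute regime converge to Poisson–Dirichlet graphons and permutons. His proof rests on Doney's strong renewal theorem for weighted renewal sums, and hence on local large deviation estimates. We prove the same theorem under the same hypotheses without either. A one-line comparison with a first passage time replaces the large deviation theory, and a single Gamma integral then gives Pitman's sampling formula directly.

## 1. Introduction

### The theorem

Let $\mathcal H$ (heads) and $\mathcal C$ (components) be two classes of labelled graphs, or two classes of permutations. They carry nonnegative weights, which for graphs are invariant under relabelling. For $n\ge1$, let $h_n$ and $c_n$ be their total weights in size $n$, divided by $n!$ in the case of graphs. Let $\rho_{\mathcal H}$ and $\rho_{\mathcal C}$ be the radii of convergence of $\sum h_nz^n$ and $\sum c_nz^n$.

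A *superstructure* is obtained by substituting a component for each point of a head. Two points in the same component are related as in that component. Points in different components are related as the corresponding points of the head. The decomposition is part of the data, and the weight is the product of the weights of the head and the components. Write $H_n$, $C_n$ and $G_n$ for a head, a component and a superstructure of size $n$, drawn proportionally to weight. Only sizes of positive total weight are considered.

Let $\mathbf H,\mathbf C$ be two random graphons or two random permutons. Let $(V_i)_{i\ge1}$ have the Poisson–Dirichlet law $\mathrm{PD}(\alpha,\theta)$ of [12], and let $\mathbf C_1,\mathbf C_2,\dots$ be copies of $\mathbf C$. Take $(V_i)$, $\mathbf H$ and the $\mathbf C_i$ independent. The *Poisson–Dirichlet graphon or permuton* $\mathbf G$ is defined as follows.

* **Graphon.** Cut $[0,1]$ into intervals $I_i$ of lengths $V_i$, and put a rescaled $\mathbf C_i$ on $I_i\times I_i$. Sample one graph on $\mathbb N$ from $\mathbf H$. For $i\ne j$, put on $I_i\times I_j$ the indicator that $ij$ is an edge.
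* **Permuton.** Sample points $(\xi_i,\eta_i)$ independently from one realisation of $\mathbf H$. Put a rescaled $\mathbf C_i$, with mass $V_i$, on the square of side $V_i$ whose lower left corner is $\big(\sum_{\xi_j<\xi_i}V_j,\ \sum_{\eta_j<\eta_i}V_j\big)$.

**Theorem** (Stufler [15, Theorems 5.3 and 9.3]). *Let $0<\alpha<1$ and $-\infty<\beta<1$. Suppose that $\rho_{\mathcal C}>0$, that $\rho_{\mathcal H}=\sum_jc_j\rho_{\mathcal C}^j>0$, and that*
$$
\sum_{j>n}c_j\rho_{\mathcal C}^j\sim \ell_{\mathcal C}(n)n^{-\alpha},\qquad
c_n\rho_{\mathcal C}^n=O\big(\ell_{\mathcal C}(n)n^{-\alpha-1}\big),\qquad
h_n\rho_{\mathcal H}^n\sim \ell_{\mathcal H}(n)n^{-\beta-1}
$$
*with $\ell_{\mathcal C},\ell_{\mathcal H}$ slowly varying. If $H_n\to\mathbf H$ and $C_n\to\mathbf C$ in distribution, then $G_n\to\mathbf G$ in distribution, with $\theta=-\alpha\beta$.*

### Previous work

The only earlier proof I know is that of [15]. Its core is a Poisson–Dirichlet limit for the component sizes, obtained before under stronger hypotheses in [13, 14].

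That proof applies Doney's theorem [5, Theorem 3] to find the limiting joint density of the size-biased component sizes. It identifies this density with stick-breaking by a Jacobian computation, passes to ranked sizes, and from there passes to finite samples.

The main analytic difficulty lies inside Doney's theorem. One must show that superstructures with unusually few components are negligible. The local limit theorem does not give this, and the corresponding renewal estimate can fail under the tail hypothesis alone [3]. Doney obtains it from a local large deviation bound. The later treatment by Caravenna and Doney [3] also uses local large deviations.

### What is new

The statement is Stufler's. The contribution here is a simpler proof, with two changes.

1. **No renewal theorem or large deviation estimate is used.** They are replaced by the one-line Lemma 1, which I have not found in the literature.
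2. **The law of a finite sample is computed directly** (Proposition 3). This removes the size-biased densities, the Jacobian, the fractional moments of stable laws, and the passage through ranked sequences and point processes.

We quote only the four standard facts in Section 2, all of which [15] also draws on. The required case of Doney's theorem comes out as a by-product. Periodic weight sequences are covered by the same argument.

Several ideas are borrowed. Treating a central range by the local limit theorem is the classical scheme of renewal theory [5, 6]. The integral in Section 4 is of a kind familiar from Poisson–Kingman partitions [9]. The final sampling step follows the idea of [15]; we give it in full, for graphs and permutations at once.

## 2. Set-up and standard facts

Put $p_j=c_j\rho_{\mathcal C}^j/\rho_{\mathcal H}$ and $b_m=h_m\rho_{\mathcal H}^m$. Let $X,X_1,X_2,\dots$ be independent with law $(p_j)$, and let $S_m=X_1+\dots+X_m$. By hypothesis, $\mathbb P(X\ge j)$ and $b_m$ are regularly varying with indices $-\alpha$ and $-\beta-1$, and for some constant $K$,
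$$
j\,p_j\le K\,\mathbb P(X\ge j)\qquad(j\ge1).\tag{1}
$$
Set
$$A=A_n=\lceil 1/\mathbb P(X\ge n)\rceil .$$
Then $A\to\infty$ and $A=o(n)$.

List the $N$ components of $G_n$ from left to right for permutations, and in uniformly random order for graphs. A size sequence $(j_1,\dots,j_m)$ with sum $n$ has total weight $h_m\prod_i c_{j_i}=\rho_{\mathcal C}^{-n}b_m\prod_i p_{j_i}$, times $n!$ for graphs. Its probability is therefore
$$
\frac{b_m\,p_{j_1}\cdots p_{j_m}}{Z_n},\qquad\text{where}\quad Z_n=\sum_{m\ge1}b_m\mathbb P(S_m=n).\tag{2}
$$
This is Kolchin's representation (see [10]). Given the sizes, the head and the components are independent copies of $H_m,C_{j_1},\dots,C_{j_m}$.

**(F1) Regular variation** [2, §1.5]. We use the uniform convergence theorem, Potter's bound and Karamata's theorem in the following forms. If $m/A\to y\in(0,\infty)$, then $b_m/b_A\to y^{-\beta-1}$. For each $\varepsilon>0$, uniformly in $m\ge1$ and large $n$,
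$$
b_m/b_A=O\big((m/A)^{-\beta-1}\max(m/A,A/m)^{\varepsilon}\big).\tag{3}
$$
For each $k\ge1$, as $x\to\infty$,
$$
\mathbb E[X^k;X\le x]\sim\frac{\alpha}{k-\alpha}\,x^k\,\mathbb P(X>x).\tag{4}
$$

**(F2) Gnedenko's local limit theorem** [7, Theorem 4.2.1]. For $y>0$, let $g_y$ be the stable density with Laplace transform $\exp(-y\Gamma(1-\alpha)s^\alpha)$. It is bounded and continuous on $\mathbb R$, vanishes on $(-\infty,0]$, and satisfies $g_{t^\alpha y}(tx)=g_y(x)/t$.

Fix $j_0$ with $p_{j_0}>0$, and let $d$ be the largest integer such that $X\equiv j_0\pmod d$ almost surely. Choose $a_m$ with $m\mathbb P(X>a_m)\to1$. The theorem states that $a_m\mathbb P(S_m=j)-d\,g_1(j/a_m)\to0$ uniformly in $j\equiv mj_0\pmod d$. If $m/A\to y\in(0,\infty)$, then $a_m/n\to y^{1/\alpha}$, so
$$
n\,\mathbb P(S_m=j)-d\,g_y(j/n)\to0\quad\text{uniformly in } j\le n,\ \ j\equiv mj_0\!\!\pmod d.\tag{5}
$$

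**(F3) Pitman's formula** [8, Proposition 9]. Given $(V_i)\sim\mathrm{PD}(\alpha,\theta)$, give each element of $[k]=\{1,\dots,k\}$ an independent colour, equal to $i$ with probability $V_i$. The colour classes form a given partition $\pi$, with block sizes $k_1,\dots,k_r$, with probability
$$
P_{\alpha,\theta}(\pi)=\frac{\Gamma(1+\theta)}{\Gamma(k+\theta)}\prod_{i=1}^{r-1}(\theta+i\alpha)\prod_{i=1}^r\frac{\Gamma(k_i-\alpha)}{\Gamma(1-\alpha)}.
$$

**(F4) Convergence is convergence of samples.** Encode a graph by its adjacency array $s(u,v)$, and a permutation $\sigma$ by the array $s(u,v)=(\mathbf 1_{u<v},\mathbf 1_{\sigma(u)<\sigma(v)})$. The *$k$-sample* is $s[k]=(s(U_a,U_b))_{a,b\le k}$, where the $U_a$ are independent uniform points.

For a graphon, the $k$-sample is the adjacency array of the usual random graph on $[k]$. For a permuton, it records the horizontal and vertical orders of $k$ independent points drawn from it. A random object is drawn first and then sampled.

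Random graphs or permutations whose sizes tend to infinity converge in distribution to a given random graphon or permuton if and only if, for each $k$, their $k$-samples converge in law to its $k$-sample. See [4, Theorem 3.1 and Corollary 3.2] and [1, Theorem 2.5]. (For permutations, a sample of distinct points is the induced pattern with an independent uniform labelling.)

## 3. Comparison with the first passage time

Let $\tau=\min\{m:S_m\ge n\}$.

**Lemma 1.** *For all $m,n\ge1$,*
$$n\,\mathbb P(S_m=n)\le K\,m\,\mathbb P(\tau=m).$$

*Proof.* By symmetry and (1),
$$
\frac nm\,\mathbb P(S_m=n)=\mathbb E[X_m;S_m=n]
=\sum_{j=1}^n jp_j\,\mathbb P(S_{m-1}=n-j)
\le K\sum_{j=1}^n\mathbb P(X_m\ge j)\,\mathbb P(S_{m-1}=n-j).
$$
The last sum is $\mathbb P(S_{m-1}<n\le S_m)=\mathbb P(\tau=m)$. ∎

Crude bounds on $\tau$ now show that only $m$ of order $A$ matters.

**Lemma 2.** *Let $\varepsilon=(1-\beta)/3$. Uniformly in $\delta\in(0,1)$ and large $n$,*
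$$
\frac{n}{Ab_A}\sum_{m/A\notin[\delta,1/\delta]}b_m\mathbb P(S_m=n)=O(\delta^\varepsilon).
$$

*Proof.* Put $T=\tau/A$. If $\tau\le m$, then $\sum_{i\le m}\min(X_i,n)\ge n$. If $\tau>m$, then $X_1,\dots,X_m<n$. Hence, by Markov's inequality and (4), for all $y>0$,
$$
\mathbb P(T\le y)\le \frac{yA\,\mathbb E\min(X,n)}{n}=O(y),\qquad
\mathbb P(T>y)\le(1-1/A)^{\lfloor yA\rfloor}\le e^{1-y}.
$$
So $\mathbb E\,T^s$ is bounded in $n$ for every $s>-1$. By Lemma 1 and (3), the quantity to be estimated is at most
$$
K\,\mathbb E\big[T\,b_\tau/b_A;\ \max(T,1/T)>1/\delta\big]
=O(\delta^\varepsilon)\;\mathbb E\big[T^{-\beta}\max(T,1/T)^{2\varepsilon}\big].
$$
The last expectation is bounded because $-\beta-2\varepsilon>-1$. ∎

## 4. The partition induced by a sample

Fix $k$ and choose $k$ independent uniform points of $G_n$. Let $\Pi_n$ be the partition of $[k]$ that records which of them share a component.

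**Proposition 3.** *For every partition $\pi$ of $[k]$, we have $\mathbb P(\Pi_n=\pi)\to P_{\alpha,\theta}(\pi)$. Moreover, $N\to\infty$ and $N/n\to0$ in probability.*

*Proof.* Let $\pi$ have block sizes $k_1,\dots,k_r$. Assign distinct components to its blocks. By (2) and symmetry,
$$
\mathbb P(\Pi_n=\pi,\ N=m)=\frac{z_m}{Z_n},\qquad
z_m=b_m\,m(m-1)\cdots(m-r+1)\;\mathbb E\Big[\prod_{i=1}^r(X_i/n)^{k_i};\,S_m=n\Big].
$$
In particular $z_m\le b_m\mathbb P(S_m=n)$, with equality when $k=1$.

Call $m$ *admissible* if $mj_0\equiv n\pmod d$. For all other $m$ we have $z_m=0$. Since $Z_n>0$, the number $D=\gcd(j_0,d)$ divides $n$. So the admissible $m$ form one residue class modulo $d/D$. (In the aperiodic case, $d=D=1$.)

*One term.* By (4), the measures $A\sum_{j\le n}(j/n)^{k_i}p_j\,\delta_{j/n}$ converge weakly on $[0,1]$ to $\alpha x^{k_i-\alpha-1}dx$. Let $m$ be admissible, with $m/A\to y\in(0,\infty)$. Condition on $X_1,\dots,X_r$ and apply (5) to the sum of the other $m-r$ variables. Since $g_y$ is bounded and continuous, we get
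$$
\frac{n\,z_m}{b_A}\to d\,F(y,1),\tag{6}
$$
where
$$
F(y,t)=y^{r-\beta-1}\int_{(0,\infty)^r}g_y(t-x_1-\dots-x_r)\prod_{i=1}^r\alpha x_i^{k_i-\alpha-1}\,dx_i .
$$

*The sum.* The limit (6) holds along every such sequence, and $F(\cdot,1)$ is continuous. So the convergence is uniform over admissible $m$ with $m/A\in[\delta,1/\delta]$. These terms give a Riemann sum of mesh $d/(DA)$, and Lemma 2 bounds the other terms. Letting $n\to\infty$ and then $\delta\to0$ yields
$$
\frac{n}{Ab_A}\sum_m z_m\to D\,J_\pi,\qquad J_\pi=\int_0^\infty F(y,1)\,dy.\tag{7}
$$

*The integral.* The substitutions $x_i\mapsto tx_i$ and $y\mapsto t^\alpha y$ give $\int_0^\infty F(y,t)\,dy=t^{k+\theta-1}J_\pi$. Multiply by $e^{-t}$ and integrate over $t>0$. By Tonelli's theorem the convolution factorises, and
$$
\begin{aligned}
\Gamma(k+\theta)\,J_\pi
&=\int_0^\infty y^{r-\beta-1}e^{-y\Gamma(1-\alpha)}\,dy\ \prod_{i=1}^r\alpha\,\Gamma(k_i-\alpha)\\
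&=\Gamma(1-\alpha)^\beta\,\alpha^r\,\Gamma(r-\beta)\prod_{i=1}^r\frac{\Gamma(k_i-\alpha)}{\Gamma(1-\alpha)}.
\end{aligned}
$$
For $k=r=1$, (7) therefore reads
$$
\frac{n\,Z_n}{Ab_A}\to D\,\Gamma(1-\alpha)^\beta\,\frac{\alpha\,\Gamma(1-\beta)}{\Gamma(1+\theta)}\in(0,\infty).\tag{8}
$$
Divide (7) by (8). Since $\alpha^{r-1}\Gamma(r-\beta)/\Gamma(1-\beta)=\prod_{i=1}^{r-1}(\theta+i\alpha)$, the quotient of the limits is $P_{\alpha,\theta}(\pi)$.

Finally, Lemma 2 and (8) give $\mathbb P(N/A\notin[\delta,1/\delta])=O(\delta^\varepsilon)$. The claims about $N$ follow because $A\to\infty$ and $A=o(n)$. ∎

## 5. Proof of the theorem

Fix $k$. Let $\pi$ be a partition of $[k]$ with blocks $B_1,\dots,B_r$, ordered by least element, of sizes $k_1,\dots,k_r$. Take independent samples $\mathbf H[r],\mathbf C_1[k_1],\dots,\mathbf C_r[k_r]$. Form an array on $[k]$ by using $\mathbf C_i[k_i]$ on $B_i\times B_i$, and the $(i,j)$ entry of $\mathbf H[r]$ on all of $B_i\times B_j$ for $i\ne j$. Call its law $Q_\pi$.

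*Sampling from $\mathbf G$.* Each sample point chooses the $i$th interval or square with probability $V_i$, and is then drawn from the rescaled $\mathbf C_i$. By (F3), these choices induce $\pi$ with probability $P_{\alpha,\theta}(\pi)$.

Condition on the choices. The arrays within blocks are samples from independent copies of $\mathbf C$. The relations between blocks are read from the infinite sample of $\mathbf H$ at $r$ distinct indices. That sample is exchangeable and independent of the other ingredients, so these relations are distributed as $\mathbf H[r]$. Hence $\mathbf G[k]$ has law
$$
\sum_\pi P_{\alpha,\theta}(\pi)\,Q_\pi.\tag{9}
$$

*Sampling from $G_n$.* Condition on $\Pi_n=\pi$, on $N=m$, and on the sizes $n_1,\dots,n_r$ of the components hit by $B_1,\dots,B_r$. By the symmetry of (2), the indices of these components form a uniform $r$-tuple of distinct elements of $[m]$. Inside each of these components, the sample points are independent and uniform.

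Thus $G_n[k]$ is assembled by the rule defining $Q_\pi$ from independent arrays: copies of $C_{n_1}[k_1],\dots,C_{n_r}[k_r]$, and an $r$-sample of $H_m$ taken without replacement. The last is within $r^2/m$ of $H_m[r]$ in total variation. By the hypotheses and (F4), the conditional law of $G_n[k]$ tends to $Q_\pi$ as $\min(m,n_1,\dots,n_r)\to\infty$.

This minimum tends to infinity in probability. Indeed, $N\to\infty$ in probability. Also, for fixed $M$, the conditional probability given $G_n$ that some sample point lies in a component of size at most $M$ is at most $\min(1,kMN/n)$, which tends to $0$ in probability.

By Proposition 3, the law of $G_n[k]$ therefore converges to (9). This holds for every $k$, so (F4) gives $G_n\to\mathbf G$ in distribution. ∎

## 6. Remarks

**Doney's theorem.** Formula (8) is Doney's asymptotic formula for weighted renewal sums with nonnegative steps, which is the input quoted in [15, Proposition 3.2]. Here the period $D$ is made explicit. Sections 3 and 4 thus contain a short proof of it.

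**Component sizes.** Sections 3 and 4 never use $p_0=0$, so they also cover Gibbs partitions with empty components. By Kingman's correspondence (see [10, Chapter 2]), convergence of the sampled partitions for all $k$ is equivalent to convergence in law of the ranked relative sizes. Proposition 3 therefore also gives the $\mathrm{PD}(\alpha,-\alpha\beta)$ limit of [15, Theorem 3.1].

**Interpretation of Lemma 1.** The lemma compares a size-biased step of a walk that hits $n$ with the last, incomplete step of a walk stopped on crossing $n$. It is a discrete relative of the observation of Pitman and Yor [11] that, for a stable subordinator, the last incomplete interval is a size-biased pick.

## References

1. F. Bassino, M. Bouvel, V. Féray, L. Gerin, M. Maazoun, A. Pierrot, Universal limits of substitution-closed permutation classes, *J. Eur. Math. Soc.* 22 (2020), 3565–3639.
2. N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
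3. F. Caravenna, R. Doney, Local large deviations and the strong renewal theorem, *Electron. J. Probab.* 24 (2019), no. 72.
4. P. Diaconis, S. Janson, Graph limits and exchangeable random graphs, *Rend. Mat. Appl.* 28 (2008), 33–61.
5. R. A. Doney, One-sided local large deviation and renewal theorems in the case of infinite mean, *Probab. Theory Related Fields* 107 (1997), 451–465.
6. A. Garsia, J. Lamperti, A discrete renewal theorem with infinite mean, *Comment. Math. Helv.* 37 (1962/63), 221–234.
7. I. A. Ibragimov, Yu. V. Linnik, *Independent and Stationary Sequences of Random Variables*, Wolters-Noordhoff, 1971.
8. J. Pitman, Exchangeable and partially exchangeable random partitions, *Probab. Theory Related Fields* 102 (1995), 145–158.
9. J. Pitman, Poisson–Kingman partitions, arXiv:math/0210396.
10. J. Pitman, *Combinatorial Stochastic Processes*, Lecture Notes in Mathematics 1875, Springer, 2006.
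11. J. Pitman, M. Yor, Arcsine laws and interval partitions derived from a stable subordinator, *Proc. London Math. Soc.* 65 (1992), 326–356.
12. J. Pitman, M. Yor, The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator, *Ann. Probab.* 25 (1997), 855–900.
13. B. Stufler, Gibbs partitions: a comprehensive phase diagram, arXiv:2204.06982.
14. B. Stufler, Poisson–Dirichlet scaling limits of Kemp's supertrees, arXiv:2305.16456.
15. B. Stufler, Poisson–Dirichlet graphons and permutons, arXiv:2601.14166 (2026).
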